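\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\step}[1]{\smallskip\noindent{\bf\small Step #1.}}
\newcommand{\pf}[1]{\medskip\noindent{\bf\small #1.}}

\begin{document}

\title{\bf Uniqueness classes and non-uniqueness of singular solutions
  of the diffusion equation with nonlinear absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study classical solutions of $u_t=\Delta u-|u|^{p-1}u$ that may be
  singular at the initial time or at a boundary source. Non-negative
  solutions are known to be determined by their initial traces. We prove
  that for sign-changing solutions this fails in every dimension and for
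  every $p>1$: the solutions attaining any given distribution as initial
  data, zero included, are dense in the set of all solutions. We find the
  exact regularity at which uniqueness is lost in each scale of Besov
  spaces. In the H\"older scale it equals $-2/p$, which lies above the
  scaling exponent. For $p\ge 1+2/d$, we show that a compact set carries
  the singularity of a non-trivial solution with zero initial data if and
  only if it has positive capacity. Finally, we prove that the
  ultra-singular self-similar solution of Gordon and Muratov is the
  long-time limit of a solution with zero initial data and zero boundary
  source.
\end{abstract}

\section{Introduction}

The basic model of diffusion in competition with nonlinear absorption is
the equation
\begin{equation}\label{eq:pde}
  u_t=\Delta u-|u|^{p-1}u,\qquad (x,t)\in\R^d\times(0,\infty),
\end{equation}
where $p>1$. It obeys the comparison principle, generates a contraction
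in every Lebesgue space, and is well posed for locally integrable data
without any condition at infinity \cite{brezis84}. The study of its
singular solutions goes back to the 1980's. A Dirac mass is an admissible
initial datum for a non-negative solution exactly when $p<1+2/d$
\cite{bf83}, and in this range there is also a very singular self-similar
solution \cite{bpt86}. The admissible measures and the removable sets
are described by a Bessel capacity \cite{bp84}. This line of work led to
a complete classification: every non-negative solution of \eqref{eq:pde}
has an initial trace, which is a Borel measure that may take infinite
values, and is determined by it. This is due to Marcus and V\'eron
\cite{mv99} for $p<1+2/d$ and, with a finer notion of trace, to Gkikas
and V\'eron \cite{gv13} for $p\ge1+2/d$.

The same equation describes the formation of morphogen gradients under
self-enhanced degradation \cite{eldar03}. There the solution is driven by
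a source at the boundary:
\begin{equation}\label{eq:u}
  \left\{\begin{array}{ll}
    u_t=u_{xx}-|u|^{p-1}u & (x,t)\in(0,\infty)\times(0,\infty),\\
    -u_x(0,t)=\alpha(t) & t\in(0,\infty),\\
    u(x,0)=0 & x\in(0,\infty).
  \end{array}\right.
\end{equation}
Gordon and Muratov \cite{gm12} showed that for constant $\alpha>0$ the
solution of \eqref{eq:u} approaches, as $t\to\infty$, an
\emph{ultra-singular} self-similar solution that is infinite at $x=0$
(see \cite{gm15} for higher dimensions). They asked in which function
classes singular solutions with general data exist and are unique, and
what happens for singular sources that vary in time. For non-negative
solutions with infinite boundary values, uniqueness is studied in
\cite{av08}.

The classification just described rests on positivity. Without a sign
condition, every solution of \eqref{eq:pde} still satisfies the universal
bound $|u|\le Ct^{-1/(p-1)}$. For the linear heat equation, a solution
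obeying such a bound is determined by its limit at $t=0$ in the sense of
distributions. It is natural to expect the same of \eqref{eq:pde}, since
absorption only brings solutions closer together.

In this paper we show that this expectation is false, and we locate the
threshold at which it fails. Two solutions with the same distributional
initial data coincide if they are locally in $L^p$ up to $t=0$
(Theorem~\ref{t:un}). On the other hand, \emph{every} solution of
\eqref{eq:pde} is a limit of solutions that attain zero initial data, or
any other prescribed distribution, and satisfy $|u|=o(t^{-1/p})$
(Theorem~\ref{t:non}). For solutions that are continuous in time with
values in the Besov space $B^s_{r,q}(\R^d)$, uniqueness holds for $s>s_c$
and fails for $s<s_c$, where
\begin{equation}\label{eq:sc}
  s_c=-\frac2p+\min\Big\{d,\frac2{p-1}\Big\}\Big(\frac1r-\frac1p\Big)_+ .
\end{equation}
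If $r\ge p$ and $s=s_c$, it holds precisely when $q\le p$. For the cubic
equation in any dimension, the threshold is $-2/3$ in the H\"older scale
and $-1/2$ in the scale $H^s$. For $p\ge1+2/d$, the singularity of a
non-trivial solution with zero data can be confined to any compact set of
positive capacity, and to no other (Theorem~\ref{t:cap}). The same
phenomenon occurs in \eqref{eq:u}: a source that vanishes as a
distribution can produce the ultra-singular profile
(Theorem~\ref{t:bd}).

The closest earlier result known to us is that of Chevyrev, Oh and Wang
\cite{cow22}, who proved norm inflation for the cubic heat equation in
$B^s_{\infty,\infty}$ with $s\le-2/3$. They use the fact that two resonant
high frequencies generate a low one, and so do we. Norm inflation
concerns different solutions with nearby data, and does not by itself
give two solutions with the same data. The idea of obtaining
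non-uniqueness from an infinite cascade of such transfers appears in the
work of Christ \cite{christ05} on the nonlinear Schr\"odinger equation
and of Coiculescu and Palasek \cite{cp25} on the Navier--Stokes
equations. The proof of Theorem~\ref{t:cap} uses instead the loss of mass
suffered by concentrating data, discovered in \cite{bf83} and studied
systematically, for elliptic equations, by Marcus and Ponce \cite{mp10}.
Our nonlinearity is not a polynomial and our solutions are not small. In
place of a power series we use the comparison principle, and we split
each transfer into many small ones that take place on separate time
scales. One lemma then produces all of our examples.

Several questions remain open. We do not treat the borderline $s=s_c$ for
$r<p$, and we have no analogue of Theorem~\ref{t:cap} for $p<1+2/d$. We
expect similar results for the Dirichlet problem for the stationary
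equation. We also stress that our examples change sign near the singular
set, so they do not affect the theory of non-negative concentrations.

The paper is arranged as follows. In Sec.~\ref{s:un} we fix the notation
and prove uniqueness. Sec.~\ref{s:non} contains the main construction.
In Sec.~\ref{s:cap} we characterize the possible singular sets, and in
Sec.~\ref{s:long} we turn to problem \eqref{eq:u}.

\section{Singular solutions and the uniqueness class}\label{s:un}

We write $f(u)=|u|^{p-1}u$, $\gamma=2/(p-1)$ and $r'=r/(r-1)$. A
\emph{solution} of \eqref{eq:pde} is a classical solution in
$\R^d\times(0,\infty)$, with no restriction on its sign or growth. It has
\emph{initial trace} $u_0\in\D'(\R^d)$ if $u(\cdot,t)\to u_0$ in
$\D'(\R^d)$ as $t\to0$. A \emph{subsolution} is a continuous function
$w\ge0$ with $w_t-\Delta w+w^p\le0$ in the sense of distributions.

We recall some standard tools \cite{bf83,brezis84,bp84}. Kato's
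inequality states that $(\partial_t-\Delta)|w|\le F\operatorname{sign}w$
whenever $w$ and $F=(\partial_t-\Delta)w$ are locally integrable. Since
\begin{equation}\label{eq:mono}
  (f(a)-f(b))\operatorname{sign}(a-b)\ge2^{1-p}|a-b|^p,
\end{equation}
both $|u|$ and $|u-\tilde u|/2$ are subsolutions if $u,\tilde u$ are
solutions. A subsolution in $B_R(x)\times(t-R^2,t]$ satisfies the
Keller--Osserman estimate
\begin{equation}\label{eq:ko}
  w(x,t)\le CR^{-\gamma},\qquad C=C(d,p).
\end{equation}
In particular, $|u|\le Ct^{-\gamma/2}$ for every solution, and the set of
all solutions is compact under locally uniform convergence. For a measure
$\sigma$ on $\R^d\times[0,\infty)$, let $\G\sigma$ be its convolution with
the heat kernel, so that $\G(g\otimes\delta_0)=e^{t\Delta}g$. We use the
comparison principle in the following form, which is a consequence of
Kato's inequality:
\begin{equation}\label{eq:comp}
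  u-W=\G\sigma-\G\big(f(u)-f(W)\big)\quad\Longrightarrow\quad
  |u-W|+\G|f(u)-f(W)|\le\G|\sigma| .
\end{equation}
The bounded solution with bounded initial data $g$ is denoted by $S_tg$.
By \eqref{eq:comp}, $|S_tg-S_t\tilde g|\le e^{t\Delta}|g-\tilde g|$.

For $s<0$ and $1\le r,q\le\infty$, we equip $B^s_{r,q}=B^s_{r,q}(\R^d)$
with the norm \cite{triebel}
\begin{equation}\label{eq:besov}
  \|g\|_{B^s_{r,q}}=\big\|\tau^{-s/2}\|e^{\tau\Delta}g\|_{L^r}
  \big\|_{L^q((0,1),d\tau/\tau)} .
\end{equation}
This norm does not increase under the heat flow and is bounded by
$C\|g\|_{L^r}$. If $|g|\le\tilde g$, then the norm of $g$ is at most that
of $\tilde g$. With $s_c$ as in \eqref{eq:sc}, we distinguish two ranges
of parameters:
\begin{align}
  s>s_c,&\qquad\text{or}\qquad r\ge p,\quad s=-2/p,\quad q\le p;
  \label{eq:good}\\
  s<s_c,&\qquad\text{or}\qquad r\ge p,\quad s=-2/p,\quad q>p.
  \label{eq:bad}
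\end{align}

\begin{theorem}\label{t:un}
  Let $d\ge1$ and $p>1$.
  \begin{enumerate}
  \item[(a)] Two solutions of \eqref{eq:pde} that belong to
    $L^p_{\rm loc}(\R^d\times[0,\infty))$ and have the same initial trace
    coincide.
  \item[(b)] If $s<0$, \eqref{eq:good} holds and a solution $u$ satisfies
    $\liminf_{t\to0}\|u(\cdot,t)\|_{B^s_{r,q}}<\infty$, then
    $u\in L^p_{\rm loc}(\R^d\times[0,\infty))$.
  \end{enumerate}
  In particular, under \eqref{eq:good} there is at most one solution in
  $C([0,\infty);B^s_{r,q})$ with given initial data.
\end{theorem}

\pf{Proof} We argue in three steps. The first is the classical argument
of \cite{bf83,brezis84}.

\step1 Let $u,\tilde u$ be as in (a), and extend them by zero to $t<0$.
Their difference $w$ has zero trace, so integration by parts on
$\{t>\delta\}$ and the limit $\delta\to0$ give
$w_t-\Delta w=f(\tilde u)-f(u)$ in $\D'(\R^{d+1})$. The right-hand side
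is locally integrable. By Kato's inequality, \eqref{eq:mono} and Jensen's
inequality, every mollification of $|w|/2$ is a subsolution in all of
$\R^{d+1}$. Letting $R\to\infty$ in \eqref{eq:ko}, we get $w=0$.

\step2 Assume \eqref{eq:good} and put $\varrho(x)=e^{-|x|}$. We claim
that every bounded function $g$ with $\|g\|_{B^s_{r,q}}\le M$ is a sum of
bounded functions $g_1,g_2$ with
\begin{equation}\label{eq:split}
  \|g_1\|_{L^1}+\int_0^1\!\!\int_{\R^d}|e^{t\Delta}g_2|^p\varrho\,dx\,dt
  \le C(M).
\end{equation}
If $r\ge p$, we take $g_1=0$ and use H\"older's inequality and the
embedding $B^s_{r,q}\subset B^{-2/p}_{r,p}$. If $r<p$ and $d\le\gamma$,
we again take $g_1=0$. Indeed, $\|e^{t\Delta}g\|_{L^r}\le Ct^{s/2}$ gives
$\|e^{t\Delta}g\|_{L^p}\le Ct^{(s-d/r+d/p)/2}$, and the exponent exceeds
$-1/p$.

It remains to consider $r<p$ and $\gamma<d$. Then $s_c=-\gamma/r'$, so
that
\[
  \delta:=\frac{r-1}{p-1}+\frac{sr}2\in(0,1).
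\]
Write $e^{\tau\Delta/2}g=A_\tau+B_\tau$, where $A_\tau$ is the
restriction of $e^{\tau\Delta/2}g$ to the set on which its modulus
exceeds $\tau^{-1/(p-1)}$. The $L^r$ bound gives
$\|A_\tau\|_{L^1}\le C\tau^\delta$ and
$\|B_\tau\|_{L^p}^p\le C\tau^{\delta-1}$. Since
$g=e^\Delta g-\int_0^1\Delta e^{\tau\Delta}g\,d\tau$, we may take
\[
  g_1=-\int_0^1\Delta e^{\tau\Delta/2}A_\tau\,d\tau,\qquad
  g_2=e^\Delta g-\int_0^1\Delta e^{\tau\Delta/2}B_\tau\,d\tau .
\]
These functions are bounded, because $A_\tau=0$ for small $\tau$.
Moreover, $\|g_1\|_{L^1}\le C\int_0^1\tau^{\delta-1}d\tau$, and for $t<1$
\[
  \|e^{t\Delta}g_2\|_{L^p}\le
  C+C\int_0^1\frac{\tau^{(\delta-1)/p}}{t+\tau}\,d\tau
  \le Ct^{(\delta-1)/p}.
\]
This proves \eqref{eq:split}.

\step3 Let $t_j\to0$ be such that the functions $g=u(\cdot,t_j)$ are
bounded in $B^s_{r,q}$. Decompose $g$ as in Step 2 and put
$h=e^{t\Delta}g_2$. Applying \eqref{eq:comp} to $S_tg$ and $W=h$, we get
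\[
  \G|f(S_tg)|\le e^{t\Delta}|g_1|+2\,\G|h|^p .
\]
We integrate this against $\varrho$ at $t=1$ and use that
$e^{\tau\Delta}\varrho$ is comparable to $\varrho$ for $0\le\tau\le1$. By
\eqref{eq:split}, $\int_{t_j}^{t_j+1}\!\int|u|^p\varrho\le C$ uniformly
in $j$, and (b) follows. \hfill$\Box$

\section{Non-uniqueness and the oscillatory ansatz}\label{s:non}

Our main result shows that just outside the classes of
Theorem~\ref{t:un}, the initial trace carries no information about the
solution. Density always refers to locally uniform convergence in the
open set where the equation holds.

\begin{theorem}\label{t:non}
  Let $d\ge1$ and $p>1$.
  \begin{enumerate}
  \item[(a)] For every $u_0\in\D'(\R^d)$, the solutions of \eqref{eq:pde}
    with initial trace $u_0$ that satisfy
    $\|u(\cdot,t)\|_{L^\infty}=o(t^{-1/p})$ as $t\to0$ are dense in the
    set of all solutions.
  \item[(b)] Assume \eqref{eq:bad}, and let $u_0$ belong to the closure
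    of the Schwartz class in $B^s_{r,q}$. Then the solutions
    $u\in C([0,\infty);B^s_{r,q})$ with $u(\cdot,0)=u_0$ are dense in the
    set of all solutions.
  \end{enumerate}
\end{theorem}

The proof relies on two lemmas, which are also used in the later
sections. The first says that if a small change of the data can be
hidden from the solution by adding a weakly small term, then solutions
can follow any polygonal path as $t\to0$. We denote by $[g,\tilde g]$ the
segment joining $g$ and $\tilde g$.

\begin{lemma}\label{l:path}
  Let $\A$ be a linear subspace of a Banach space $Y$. For each $g\in\A$,
  let $t\mapsto\Phi_tg$ be a map from $[0,\infty)$ to $Y$ that is
  continuous at $t=0$, with $\Phi_0g=g$. Assume that for every
  $\psi\in\A$ and $\eps>0$ there are $n\in\mathbb N$ and
  $z_1,z_2,\ldots\in\A$ with the following properties.
  \begin{enumerate}
  \item[(H1)] $\|\sum_{j\in J}z_j\|\le\eps$ for every set $J$ of at most
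    $n$ indices.
  \item[(H2)] For every $g\in\A$, the differences
    $D_j(t)=\Phi_t(g+\psi/n+z_j)-\Phi_tg$ satisfy
    \[
      \limsup_{j\to\infty}\,\sup_{t\ge0}\|D_j(t)\|\le\eps,\qquad
      \lim_{j\to\infty}\,\sup_{t\ge\theta}\|D_j(t)\|=0\quad\forall\theta>0.
    \]
  \end{enumerate}
  Then for every sequence $g_0,g_1,\ldots\in\A$ and every $\delta>0$
  there are $G_k\in\A$ such that $\Phi_tG_k$ converges to a limit
  $\Gamma(t)$, uniformly in $t\ge\theta$ for each $\theta>0$, and
  \begin{equation}\label{eq:path}
    \sup_{t\ge\delta}\|\Gamma(t)-\Phi_tg_0\|\le\delta,\qquad
    \lim_{t\to0}\operatorname{dist}
    \big(\Gamma(t),[g_{k(t)},g_{k(t)+1}]\big)=0,
  \end{equation}
  where $k(t)\to\infty$ as $t\to0$.
\end{lemma}

\pf{Proof} Let $G,g\in\A$ and $\eps>0$, and let $\theta_0>0$ be so small
that $\|\Phi_tG-G\|\le\eps$ for $t\le\theta_0$. We first find $G'\in\A$
with $\|G'-g\|\le\eps$ and
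\begin{equation}\label{eq:gen}
  \|\Phi_tG'-\Phi_tG\|\le\eps\quad(t\ge\theta_0),\qquad
  \operatorname{dist}(\Phi_tG',[G,g])\le5\eps\quad(t\le\theta_0).
\end{equation}
Take $n$ and $z_j$ corresponding to $\psi=g-G$, and put $F_0=G$. For
$i=1,\dots,n$, use (H2) to choose an index $j_i$, larger than those
already chosen, such that $F_i=F_{i-1}+\psi/n+z_{j_i}$ satisfies
\[
  \|\Phi_tF_i-\Phi_tF_{i-1}\|\le2\eps\quad(t\ge0),\qquad
  \|\Phi_tF_i-\Phi_tF_{i-1}\|\le\eps/n\quad(t\ge\theta_{i-1}).
\]
Then choose $\theta_i\in(0,\theta_{i-1})$ with $\|\Phi_tF_i-F_i\|\le\eps$
for $t\le\theta_i$. By (H1), $F_i$ is within $\eps$ of $G+i\psi/n$.

Set $G'=F_n$. Then $\|G'-g\|\le\eps$, and the first bound in
\eqref{eq:gen} follows by summation. If $\theta_i\le t\le\theta_{i-1}$,
then
\[
  \|\Phi_tF_n-\Phi_tF_i\|\le\eps,\qquad
  \|\Phi_tF_i-\Phi_tF_{i-1}\|\le2\eps,\qquad
  \|\Phi_tF_{i-1}-F_{i-1}\|\le\eps,
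\]
so $\Phi_tG'$ is within $5\eps$ of $G+(i-1)\psi/n$. If $t\le\theta_n$, it
is within $2\eps$ of $g$. This proves \eqref{eq:gen}.

Now let $G_0=g_0$ and $\eps_k=2^{-k-1}\delta$. Given $G_k$, choose
$t_k\le\eps_k$, smaller than the previous times, with
$\|\Phi_tG_k-G_k\|\le\eps_k$ for $t\le t_k$. Let $G_{k+1}$ be the element
$G'$ constructed from $G=G_k$, $g=g_{k+1}$, $\eps=\eps_k$ and
$\theta_0=t_k$. The first bound in \eqref{eq:gen} gives the convergence
of $\Phi_tG_k$ and the first part of \eqref{eq:path}. For
$t_{k+1}\le t\le t_k$ it also gives
$\|\Gamma(t)-\Phi_tG_{k+1}\|\le\eps_k$. Since $\|G_k-g_k\|\le2\eps_k$, the
second bound shows that $\Gamma(t)$ is then within $8\eps_k$ of
$[g_k,g_{k+1}]$. \hfill$\Box$

\medskip

The second lemma shows that a source is invisible if it is balanced by
the absorption of a rapid oscillation.

\begin{lemma}\label{l:erase}
  Let $Q=\R^d\times(0,T)$. Let $U$, $h_N$, $u_N$ be bounded functions,
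  and $\nu_N$ finite measures on $\R^d\times[0,\infty)$, such that
  \begin{equation}\label{eq:rep}
    u_N=U+h_N+\G\nu_N-\G\big(f(u_N)-f(U)\big).
  \end{equation}
  Suppose that $h_N$ is bounded in $L^p(Q)$ and tends to zero in
  $L^1(Q)$. Suppose also that the measures $\sigma_N=\nu_N-f(h_N)$ have
  bounded total variation, are tight and tend weakly to zero, and that
  $\G\sigma_N$ is bounded in $L^{\tilde p}(Q)$ for some $\tilde p>p$. Then
  $u_N-U\to0$ in $L^1(Q)$.
\end{lemma}

\pf{Proof} Put $v_N=\G\sigma_N$. The heat kernel restricted to $0<t<T$
can be approximated in $L^1(\R^{d+1})$ by continuous functions of compact
support. The convolution of such a function with $\sigma_N$ tends to zero
pointwise and boundedly, and hence in $L^1$ by tightness. Therefore
$v_N\to0$ in $L^1(Q)$ and, by interpolation, in $L^p(Q)$.

Let $W=U+h_N+v_N$ and $E=f(W)-f(U)-f(h_N)$. Then
$u_N-W=-\G E-\G(f(u_N)-f(W))$, so $|u_N-W|\le\G|E|$ by \eqref{eq:comp}.
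Since $U$ is bounded, for every $\eta>0$ we have
\begin{align*}
  |f(U+h+v)-f(U+h)|&\le\eta|h|^p+C_\eta(|v|+|v|^p),\\
  |f(U+h)-f(U)-f(h)|&\le\eta|h|^p+C_\eta|h|.
\end{align*}
The first bound follows from Young's inequality, and the second by
considering large and bounded $|h|$ separately. Thus $E\to0$ in $L^1(Q)$,
and the claim follows. \hfill$\Box$

\pf{Proof of Theorem \ref{t:non}} Fix $1\le r\le\infty$, $p<q\le\infty$
and $0\le\beta<\min\{d,\gamma\}$, and set
\[
  s_\beta=\frac\beta r-\frac{2+\beta}p,\qquad X=B^{s_\beta}_{r,q},\qquad
  m(t)=\min\{t,1\}^{\frac{2+\beta}{2p}}.
\]
Since $\beta<\gamma$, we have
\begin{equation}\label{eq:beta}
  \beta(p-1)<2,\qquad \beta<\frac{2+\beta}p,\qquad
  s_\beta<-\frac\beta{r'}.
\end{equation}
We apply Lemma~\ref{l:path} with $Y=X\times L^\infty(\R^d)$ and
$\Phi_tg=(S_tg,m(t)S_tg)$. The space $\A$ is the Schwartz class, with $g$
identified with $(g,0)$. Steps 1--4 verify the hypotheses of the lemma,
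and Step 5 concludes the proof.

\step1 We construct a real Schwartz function $Z$ whose Fourier transform
is supported in $\{2\le|\xi|\le8\}$ and for which
\begin{equation}\label{eq:kappa}
  \kappa(Z):=\int_0^\infty\!\!\int_{\R^d}f(e^{\tau\Delta}Z)\,dy\,d\tau=1 .
\end{equation}
By homogeneity it is enough to have $\kappa(Z)\ne0$. Let
$\langle\cdot\rangle$ denote the average over a period. Pairing $\theta$
with $\pi/2-\theta$, we see that
\begin{equation}\label{eq:cp}
  c_p:=\langle|\cos\theta|^{p-1}\cos2\theta\rangle>0 .
\end{equation}
For $P(y)=\cos3y_1+\eta\cos6y_1$, the quantity
$K=\int_0^\infty\langle f(e^{\tau\Delta}P)\rangle\,d\tau$ vanishes at
$\eta=0$, and its derivative in $\eta$ there equals $pc_p/(9(p-1)+36)$.
We can therefore fix $\eta$ with $K>0$.

Let $\chi\ge0$ be a non-zero Schwartz function with compactly supported
Fourier transform, and put $Z_R(y)=\chi(y/R)P(y)$. For large $R$ the
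support condition holds. Moreover,
\[
  e^{\tau\Delta}\big(e^{iky_1}\chi(y/R)\big)
  =e^{iky_1-k^2\tau}\chi_{R,\tau}(y/R),\qquad
  \hat\chi_{R,\tau}(\xi)=e^{-2k\tau\xi_1/R-\tau|\xi|^2/R^2}\hat\chi(\xi).
\]
Using this for $k=\pm3,\pm6$, we get
$\|e^{\tau\Delta}Z_R-\chi(\cdot/R)e^{\tau\Delta}P\|_{L^p}\le
CR^{d/p-1}e^{-\tau}$. Hence $R^{-d}\kappa(Z_R)\to K\int\chi^p>0$ as
$R\to\infty$, which gives \eqref{eq:kappa}.

Put $H(y,\tau)=e^{\tau\Delta}Z(y)$. By the support condition,
\begin{equation}\label{eq:H}
  |H(y,\tau)|\le Ce^{-\tau}(1+|y|)^{-2d-3}.
\end{equation}
For $L\ge1$, define
\[
  H_L(y,\tau)=\sum_{k\in\mathbb Z^d}H(y-Lk,\tau),\qquad
  \kappa_L=\int_0^\infty\!\!\int_{[-L/2,L/2]^d}f(H_L)\,dy\,d\tau .
\]
By \eqref{eq:H}, $\kappa_L\to1$ as $L\to\infty$. Fix $L_0\ge1$ such that
$1/2\le\kappa_L\le2$ for $L\ge L_0$.

\step2 Let $\psi\in\A$ and $a=f^{-1}(\psi)$. The function $a$ is
continuous and rapidly decreasing. For $N$ a large power of $2$, set
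\[
  L=L_0N^{\beta/d},\qquad \ell=L/N,\qquad x_k=\ell k,\qquad
  A=(N^2L^d/\kappa_L)^{1/p}.
\]
Then $\ell\to0$ as $N\to\infty$, and $A$ is comparable to
$N^{(2+\beta)/p}$. Our ansatz is
\begin{equation}\label{eq:ansatz}
  z_N(x)=n^{-1/p}A\sum_{k\in\mathbb Z^d}a(x_k)Z(N(x-x_k)),\qquad
  h=e^{t\Delta}z_N .
\end{equation}
Note that $z_N\in\A$, with Fourier transform supported in
$\{2N\le|\xi|\le8N\}$. From now on $C$ may depend on $\psi$, but not on
$n$, $N$ or $g$, and $o(1)$ refers to $N\to\infty$ with $n$ and $g$ fixed.

Define
\[
  \vartheta(x)=(1+|x|)^{-d-1},\qquad
  b(x)=\sum_k(1+N|x-x_k|)^{-d-1},\qquad \mu=L^d\vartheta b .
\]
The function $b$ is $\ell$-periodic, is bounded by $C$, and has mean at
most $CL^{-d}$. Hence $\|\mu\|_{L^1}\le C$, and the measures $\mu\,dx$ are
tight. We have
\begin{align*}
  |a(x_k)|&\le C\vartheta(x)(1+N|x-x_k|)^{d+1},\\
  |a(x_k)-a(x)|&\le o(1)\vartheta(x)(1+N|x-x_k|)^{d+2}.
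\end{align*}
The second bound follows from the continuity and decay of $a$ when
$|x-x_k|\le N^{-1/2}$, and from the first bound otherwise. Together with
\eqref{eq:H}, they give
\begin{equation}\label{eq:h}
  |h|\le Cn^{-1/p}Ae^{-N^2t}\vartheta b,\qquad
  |h-n^{-1/p}Aa(x)H_L(Nx,N^2t)|\le o(1)Ae^{-N^2t}\vartheta b .
\end{equation}
With $F=N^2e^{-N^2t}\mu$, which is bounded in
$L^1(\R^d\times(0,\infty))$, it follows that
\begin{equation}\label{eq:hF}
  |h|\le o(1)F,\qquad |h|^p\le\frac CnF,\qquad
  \Big|f(h)-\frac{A^p}n\psi(x)f(H_L(Nx,N^2t))\Big|\le o(1)F .
\end{equation}
By the choice of $A$, the $\ell$-periodic function
$A^p\int_0^\infty f(H_L(Nx,N^2t))\,dt$ has mean one. Also,
$A^p|f(H_L(Nx,N^2t))|\le CN^2e^{-N^2t}L^db$. As $\ell\to0$, we conclude
that
\begin{equation}\label{eq:weak}
  f(h)\rightharpoonup n^{-1}\psi\otimes\delta_0
  \qquad\text{weakly as measures.}
\end{equation}

Next, \eqref{eq:h} gives
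$\|z_N\|_{L^r}\le Cn^{-1/p}AL^{-d/r}\le Cn^{-1/p}N^{-s_\beta}$. The
Littlewood--Paley description of $X$ \cite{triebel} then shows that, for
any set $J$ of large powers of $2$,
\begin{equation}\label{eq:H1}
  \Big\|\sum_{N\in J}z_N\Big\|_X\le C\,|J|^{1/q}\,n^{-1/p}.
\end{equation}
Since $q>p$, this yields (H1) for all large $n$. By \eqref{eq:h} and
\eqref{eq:H1}, we also have
\begin{equation}\label{eq:hY}
  \|h(\cdot,t)\|_X+m(t)\|h(\cdot,t)\|_{L^\infty}\le Cn^{-1/p}
  \qquad\forall t\ge0 .
\end{equation}

\step3 We claim that $V=\G F$ satisfies, for all $t>0$,
\begin{equation}\label{eq:V}
  \|V(\cdot,t)\|_{L^1}+\|V(\cdot,t)\|_X\le C,\qquad
  \|V(\cdot,t)\|_{L^\infty}\le C(1+t^{-\beta/2}).
\end{equation}
The function $b$ is the convolution of $\sum_k\delta_{x_k}$ with a
function of mass $CN^{-d}$. Therefore,
\[
  \|e^{\tau\Delta}\mu\|_{L^\infty}\le
  C\min\{L^d,\,1+\ell^d\tau^{-d/2}\}\le C(1+\tau^{-\beta/2}),
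\]
where we used the first entry of the minimum for $\tau\le N^{-2}$ and the
second for $\tau\ge N^{-2}$. Interpolation with $L^1$ gives
$\|e^{\tau\Delta}\mu\|_{L^r}\le C\tau^{-\beta/(2r')}$ for $\tau\le1$.
Hence $\|\mu\|_X\le C$ by \eqref{eq:beta}. The first bound in
\eqref{eq:V} now follows from
\[
  V(\cdot,t)=\int_0^tN^2e^{-N^2\tau}e^{(t-\tau)\Delta}\mu\,d\tau .
\]
In the sup norm, the part of this integral with $\tau<t/2$ is at most
$C(1+t^{-\beta/2})$. The rest is at most
$CN^\beta e^{-N^2t/2}\le Ct^{-\beta/2}$. This proves \eqref{eq:V}.

\step4 We verify (H2). Let $g\in\A$, $U=S_tg$ and
$u_N=S_t(g+\psi/n+z_N)$. Then \eqref{eq:rep} holds with $h_N=h$ and
$\nu_N=n^{-1}\psi\otimes\delta_0$. Since $U$ is bounded, \eqref{eq:hF}
gives
\[
  |f(U+h)-f(U)|\le C|h|^p+C_g|h|\le(C/n+o(1))F .
\]
Applying \eqref{eq:comp} with $W=U+h$, we obtain the pointwise bound
\[
  |u_N-U-h|\le n^{-1}e^{t\Delta}|\psi|+(C/n+o(1))V .
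\]
By \eqref{eq:beta}, \eqref{eq:hY} and \eqref{eq:V}, it follows that
\[
  \|u_N-U\|_X+m(t)\|u_N-U\|_{L^\infty}\le Cn^{-1/p}+o(1),
\]
uniformly in $t\ge0$. For large $n$, this is the first part of (H2).

For the second part we use Lemma~\ref{l:erase} with $T=1$. The
assumptions on $h$ and $\sigma_N$ follow from \eqref{eq:hF} and
\eqref{eq:weak}. Moreover, $|\G\sigma_N|\le e^{t\Delta}|\psi|+CV$, and by
\eqref{eq:V}
\[
  \int_0^1\!\!\int_{\R^d}V^{\tilde p}\,dx\,dt
  \le C\int_0^1t^{-\beta(\tilde p-1)/2}dt .
\]
By \eqref{eq:beta}, this is finite for some $\tilde p>p$. Hence
$u_N-U\to0$ in $L^1(\R^d\times(0,1))$. For $t\ge\theta$, we average the
inequality
$|u_N-U|(\cdot,t)\le e^{(t-\tau)\Delta}|u_N-U|(\cdot,\tau)$ over
$0<\tau<\min\{\theta,1\}/2$. It follows that $u_N-U\to0$ in
$L^1\cap L^\infty$, and so in $X$, uniformly in $t\ge\theta$. Thus (H2)
holds.

\step5 The solutions $S_tg_0$ with $g_0\in\A$ are dense in the set of all
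solutions. Indeed, any solution $U$ is the limit of
$U(\cdot,t+\tau)=S_tU(\cdot,\tau)$ as $\tau\to0$, and $U(\cdot,\tau)$ is
a bounded, locally uniform limit of elements of $\A$.

Fix $g_0\in\A$ and $\delta>0$, and let $g_k\in\A$ converge to $u_0$ in
$\D'(\R^d)$. By Lemma~\ref{l:path}, the solutions $S_tG_k$ converge in
$X\cap L^\infty$, uniformly for $t$ away from zero. Their limit $u$ is a
solution, it belongs to $C((0,\infty);X)$, and
$\Gamma(t)=(u(\cdot,t),m(t)u(\cdot,t))$. By \eqref{eq:path}, $u$ is as
close to $S_tg_0$ as we wish when $\delta$ is small. As $t\to0$, the
function $u(\cdot,t)$ approaches $[g_{k(t)},g_{k(t)+1}]$ in $X$, and
$m(t)\|u(\cdot,t)\|_{L^\infty}\to0$. In particular, $u$ has initial trace
$u_0$. Taking $\beta=0$, we obtain (a).

To prove (b), let $g_k\to u_0$ in $B^s_{r,q}$. It is enough to choose $X$
continuously embedded in $B^s_{r,q}$. In the second case of
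\eqref{eq:bad}, we take $\beta=0$ and $X=B^s_{r,q}$. If $s<s_c$, we take
$X=B^{s_\beta}_{r,\infty}$ with $s_\beta>s$. This is possible because
$s_\beta=-2/p+\beta(1/r-1/p)$ has supremum $s_c$ over the admissible
values of $\beta$. \hfill$\Box$

\begin{remark}
  The solutions in Theorem~\ref{t:non}(a) belong to
  $L^{\tilde p}_{\rm loc}(\R^d\times[0,\infty))$ for every
  $\tilde p<p$, so the exponent in Theorem~\ref{t:un}(a) is optimal. They
  also show that a Dirac mass is the initial trace of a solution for every
  $p>1$. The non-existence theorem of \cite{bf83} for $p\ge1+2/d$
  therefore depends on the class in which solutions are sought.
\end{remark}

\section{Solutions with a prescribed singular set}\label{s:cap}

We say that $u$ \emph{vanishes initially outside} a compact set
$K\subset\R^d$ if $u(\cdot,t)\to0$ locally uniformly in $\R^d\setminus K$
as $t\to0$. The Bessel capacity $C_{2/p,p'}(K)$ is positive if and only
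if $K$ carries a finite measure $\mu\ge0$, $\mu\ne0$, with
$e^{t\Delta}\mu\in L^p(\R^d\times(0,1))$ \cite{ah96,bp84}. Finite sets
have zero capacity exactly when $p\ge1+2/d$. We use two known facts
\cite{bp84,mv99}.
\begin{enumerate}
\item[(F1)] If $\mu$ is as above and $|g|\le C\mu$, then there is a
  unique solution $u=S_tg$ with $u=e^{t\Delta}g-\G f(u)$. Such solutions
  obey $|S_tg-S_t\tilde g|\le e^{t\Delta}|g-\tilde g|$.
\item[(F2)] If $C_{2/p,p'}(K)=0$, then every non-negative solution
  vanishing initially outside $K$ is zero.
\end{enumerate}

\begin{theorem}\label{t:cap}
  Let $p\ge1+2/d$ and let $K\subset\R^d$ be compact. There is a non-zero
  solution of \eqref{eq:pde} that has zero initial trace and vanishes
  initially outside $K$ if and only if $C_{2/p,p'}(K)>0$.
\end{theorem}

\pf{Proof} A subsolution with zero initial data in a ball $B_{2R}$ is
bounded in $B_{3R/2}$ by a universal constant, as one sees by extending
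it by zero to $t<0$ and using \eqref{eq:ko}. By comparison with the heat
equation, it tends to zero in $B_R$ as $t\to0$, at a universal rate.
Hence vanishing initially outside $K$ is preserved under limits of
solutions. Similarly, a subsolution $w$ vanishing initially outside $K$
lies below the solution $\lim_{\tau\to0}S_{t-\tau}w(\cdot,\tau)$, which
also vanishes initially outside $K$. So (F2) extends to subsolutions.
Applying it to $|u|$, we see that positive capacity is necessary.

Conversely, let $\mu$ be as above, and let $\A$ be the space of measures
$g$ with $|g|\le C\mu$ for some $C$. Let $Y=X\times L^\infty(\R^d)$, where
now $X$ is the dual of $C^1_0(\R^d)$, and put
$\Phi_tg=(S_tg,\min\{t,1\}^\gamma S_tg)$. This map is continuous at $t=0$
by (F1) and \eqref{eq:ko}.

Given $\psi\in\A$ and $\eps>0$, choose finitely many points
$x_i\in\operatorname{supp}\mu$ and numbers $m_i$ with
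\[
  \sum_i|m_i|\le|\psi|(K),\qquad
  \Big\|\psi-\sum_im_i\delta_{x_i}\Big\|_X\le\frac\eps2 .
\]
Take $n\ge|\psi|(K)/\eps$, and define
\[
  \psi_j=\sum_im_i\frac{\mu|_{B_{1/j}(x_i)}}{\mu(B_{1/j}(x_i))},\qquad
  z_j=\frac{\psi_j-\psi}n .
\]
Then (H1) holds after we discard finitely many $j$. For $g\in\A$, the
difference $w_j=S_t(g+\psi_j/n)-S_tg$ satisfies
$|w_j|\le e^{t\Delta}|\psi_j|/n$. In particular,
$\|w_j(\cdot,t)\|_{L^1}\le\eps$. If $w$ is a limit point of $w_j$, then
$|w|/2$ is a subsolution vanishing initially outside the finite set
$\{x_i\}$, so $w=0$. By the Gaussian bound, $w_j\to0$ in $L^1$ at each
positive time. Hence $w_j\to0$ in $L^1\cap L^\infty$, uniformly in
$t\ge\theta$. Since also $t^\gamma|w_j|\le Ct^{\gamma/2}$, we obtain (H2).

We now apply Lemma~\ref{l:path} with $g_0=\mu$ and $g_k=0$ for $k\ge1$.
The limit of $S_tG_k$ is a solution with zero initial trace that vanishes
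initially outside $K$. For small $\delta$ it is close to $S_t\mu$, and so
is not zero. \hfill$\Box$

\section{Long-time behavior of solutions for problem \eqref{eq:u}}
\label{s:long}

By a \emph{half-line solution} we mean a classical solution of
$u_t=u_{xx}-f(u)$ in $(0,\infty)\times\R$ that vanishes for $t\le0$. By
\eqref{eq:ko}, it satisfies $|u|\le Cx^{-\gamma}$. Given
$\alpha\in\D'(\R)$ supported in $[0,\infty)$, we say that a half-line
solution solves \eqref{eq:u} if $-u_x(x,\cdot)\to\alpha$ in $\D'(\R)$ as
$x\to0$. For a bounded function $g$ vanishing for $t<0$, let $u[g]$ be
the bounded solution with source $g$. Its even extension in $x$ satisfies
$u=\G(2g(t)\delta_{x=0})-\G f(u)$.

We recall the results of \cite[Theorems 1 and 2]{gm12}. There is a
decreasing function $\phi$, with $\phi(-\infty)=1$ and $\phi(+\infty)=0$,
such that
\[
  u_\infty(x,t)=v_\infty(x)\phi(\zeta),\qquad
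  v_\infty(x)=\Big(\frac{2(p+1)}{(p-1)^2}\Big)^{\frac1{p-1}}x^{-\gamma},
  \qquad \zeta=\ln\frac x{\sqrt t},
\]
is a half-line solution. For constant $\alpha>0$, the bounded solution
$U_\alpha$ of \eqref{eq:u} satisfies
\begin{equation}\label{eq:gm}
  v_\alpha(x)\,\phi\Big(\ln\frac{x+b_\alpha}{\sqrt t}\Big)\le
  U_\alpha(x,t)\le v_\alpha(x)\phi(\zeta)
\end{equation}
for some $b_\alpha>0$. Here $v_\alpha(x)=v_\infty(x+a_\alpha)$ is the
stationary solution, and $a_\alpha>0$ is strictly decreasing in $\alpha$.
The next theorem shows that for singular solutions this long-time
behavior is unrelated to the source. It applies, in particular, to
$\alpha=0$.

\begin{theorem}\label{t:bd}
  Let $p>1$, and let $\alpha\in\D'(\R)$ be supported in $[0,\infty)$.
  \begin{enumerate}
  \item[(a)] Problem \eqref{eq:u} has at most one solution in
    $L^p_{\rm loc}([0,\infty)\times\R)$.
  \item[(b)] The solutions of \eqref{eq:u} are dense in the set of all
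    half-line solutions.
  \item[(c)] There are solutions $u^+$ and $u^-$ of \eqref{eq:u} such
    that, with $x=e^\zeta\sqrt t$,
    \[
      \lim_{t\to\infty}\frac{u^\pm(x,t)}{v_\infty(x)}=\pm\phi(\zeta)
      \qquad\forall\zeta\in\R .
    \]
  \end{enumerate}
\end{theorem}

\pf{Proof} We prove (a) in Step 1. For the rest we use
Lemma~\ref{l:path}, with $x$ in the role of $t$.

\step1 Let $w=u-\tilde u$ be the even extension of the difference of two
solutions as in (a). Testing its equation in $\{|x|>\delta\}$ with
$\varphi\in C_c^\infty(\R^2)$ produces the boundary terms
\[
  \int w_x(\delta,t)\big(\varphi(\delta,t)+\varphi(-\delta,t)\big)dt,\qquad
  \int w(\delta,t)\big(\varphi_x(\delta,t)-\varphi_x(-\delta,t)\big)dt .
\]
The first tends to zero as $\delta\to0$, because the sources agree. The
second is at most $C\delta\int_0^T|w(\delta,t)|\,dt$, which tends to zero
along a sequence because $w$ is locally integrable. Thus
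$w_t-w_{xx}=f(\tilde u)-f(u)$ in $\D'(\R^2)$, and $w=0$ as in Step 1 of
the proof of Theorem~\ref{t:un}.

\step2 Fix a bounded function $g_*$ vanishing for $t<0$. Fix also a
continuous function $\omega:(0,\infty)\to(0,1]$ that is bounded away from
zero on $[\theta,\infty)$ for each $\theta>0$. Let $X$ be the space of
distributions on $\R$ with finite norm
\[
  \|g\|_X=\sup\{\langle g,\varphi\rangle:\ \varphi\in C_c^\infty(\R),\
  |\varphi|+|\varphi'|\le e^{-|t|}\}.
\]
Let $Y=X\times L^\infty(0,\infty)$, $\A=C_c(0,\infty)$ and
$m(x)=\min\{x,1\}^{\gamma+1}$. For $g\in\A$, put
\[
  \Phi_xg=\Big(-\partial_xu[g_*+g](x,\cdot)-g_*,\quad
  \frac{m(x)}\omega\big(u[g_*+g]-u[g_*]\big)(x,\cdot)\Big).
\]
The second component is bounded, since it vanishes for small $t$. The
identity $u_{xx}=u_t+f(u)$ shows that $\Phi_xg\to(g,0)$ as $x\to0$. For
two bounded half-line solutions $u$ and $U$, the same identity gives
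\begin{equation}\label{eq:flux}
  \|\partial_x(u-U)(x,\cdot)\|_X\le\int_0^\infty\!\!\int_x^\infty
  e^{-t}\big(|u-U|+|f(u)-f(U)|\big)\,dy\,dt .
\end{equation}

Next, consider the time-periodic solution of the heat equation
\[
  H(y,\tau)=e^{-y/\sqrt2}\cos(\tau-y/\sqrt2)+\eta e^{-y}\cos(2\tau-y),
  \qquad y>0 .
\]
The quantity $\kappa=\int_0^\infty\langle f(H(y,\cdot))\rangle\,dy$
vanishes at $\eta=0$. Its derivative in $\eta$ there equals
\[
  pc_p\int_0^\infty e^{-(1+(p-1)/\sqrt2)y}\cos\big((\sqrt2-1)y\big)\,dy>0,
\]
with $c_p$ from \eqref{eq:cp}. After fixing a small $\eta>0$ and
multiplying $H$ by a constant, we may assume that $\kappa=1$. The
function $P(\tau)=-H_y(0,\tau)$ is periodic and has mean zero.

\step3 Given $\psi\in\A$ and $\eps>0$, choose
$a\in C_c^\infty(0,\infty)$ with $\|f(a)-\psi\|_{L^1}\le\eps/2$, and set
\[
  z_N=\frac{f(a)-\psi}n+n^{-1/p}N^{1+1/p}a(t)P(N^2t),\qquad
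  h=n^{-1/p}N^{1/p}a(t)H(N|x|,N^2t).
\]
An integration by parts shows that the last term of $z_N$ has norm
$O(N^{1/p-1})$ in $X$. So (H1) holds for any $n$, provided that $N$ is
restricted to large integers. The flux of $h$ at $x=0$ is exactly this
last term. For $x\ne0$, we have
\[
  h_t-h_{xx}=E_N:=n^{-1/p}N^{1/p}a'(t)H(N|x|,N^2t).
\]
Both $h$ and $E_N$ are $O(N^{1/p-1})$ in $L^1(\R^2)$. Furthermore,
$f(h)=n^{-1}Nf(a(t))f(H(N|x|,N^2t))$, so that
\[
  \|h\|_{L^p(\R^2)}^p\le\frac Cn,\qquad
  f(h)\rightharpoonup\frac2nf(a(t))\delta_{x=0},
\]
with $C$ depending only on $a$ and $p$.

Let $g\in\A$, $U=u[g_*+g]$ and $u_N=u[g_*+g+\psi/n+z_N]$. Their even
extensions satisfy \eqref{eq:rep} with
$\nu_N=2n^{-1}f(a)\delta_{x=0}-E_N$. We apply \eqref{eq:comp} with
$W=U+h$ and integrate in $x$. Using
$|f(U+h)-f(U)|\le C|h|^p+C_g|h|$, we obtain
\[
  \sup_t\|(u_N-U-h)(\cdot,t)\|_{L^1}+\|f(u_N)-f(U)\|_{L^1(\R^2)}
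  \le C/n+o(1).
\]
By \eqref{eq:flux}, the first component of the difference in (H2) has
norm at most $C/n+o(1)$, uniformly in $x\ge0$. We choose $n$ with
$C/n\le\eps$.

The measures $\sigma_N=\nu_N-f(h)$ have bounded total variation, are
tight, and tend weakly to zero. Their mass in $x$ is bounded uniformly in
$t$ and $N$. Hence $\G\sigma_N$ is bounded in
$L^1\cap L^\infty(\R\times(0,T))$ for each $T$. By Lemma~\ref{l:erase},
$u_N-U\to0$ in $L^1(\R\times(0,T))$. The function $|u_N-U|$ is a
subsolution of the heat equation outside
$\{0\}\times\operatorname{supp}a$. The local maximum estimate thus gives
uniform convergence in $\{x\ge\theta,\ t\le T\}$. If $T$ lies beyond the
support of $a$, then averaging as in Step 4 of the proof of
Theorem~\ref{t:non} gives convergence in $L^1\cap L^\infty(\R)$,
uniformly in $t\ge T$.

Since $|u_N|,|U|\le Cx^{-\gamma}$, the right-hand side of
\eqref{eq:flux} now tends to zero for $x\ge\theta$. Also, $u_N-U$
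vanishes for $t\le\min\operatorname{supp}a$, so the factor $1/\omega$ is
harmless. The second component of the difference in (H2) is therefore at
most $C\theta$ for $x\le\theta$, and tends to zero uniformly for
$x\ge\theta$. This completes the verification of (H2).

\step4 Take $g_0=0$, and let $g_k\in\A$ converge to $\alpha-g_*$ in
$\D'(\R)$. Such functions are obtained by a shift to the right, a
mollification and a cutoff. By Lemma~\ref{l:path}, the functions
$u[g_*+G_k]$ converge to a half-line solution $u$. By \eqref{eq:path},
$u$ solves \eqref{eq:u} and
\begin{equation}\label{eq:close}
  m(x)\,|u-u[g_*]|(x,t)\le\delta\,\omega(t)\qquad
  \forall x\ge\delta,\quad\forall t>0 .
\end{equation}
Every half-line solution $U$ is the limit of its translates
$U(\cdot+\theta,\cdot)$ as $\theta\to0$. These are of the form $u[g_*]$,
with the bounded source $g_*=-U_x(\theta,\cdot)$. So \eqref{eq:close}
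with $\omega=1$ proves (b).

To prove (c), we take $g_*=2$ for $t>0$, $\delta=1$ and
$\omega(t)=\min\{1,U_2(1,t)-U_1(1,t)\}$. This function is positive by the
strong maximum principle, and has a positive limit as $t\to\infty$ by
\eqref{eq:gm}. Then \eqref{eq:close} gives $u(1,t)\ge U_1(1,t)$, so
$u\ge U_1$ for $x\ge1$ by the comparison principle. On the other hand,
comparing $u$ with $u_\infty(x-\theta,t+\theta)$ in $\{x>\theta\}$ and
letting $\theta\to0$, we get $u\le u_\infty$. Since
$v_1(x)/v_\infty(x)\to1$ as $x\to\infty$, these two bounds and
\eqref{eq:gm} show that $u^+=u$ has the required limit. To obtain $u^-$,
we apply this construction to $-\alpha$ and change the sign of the
solution. \hfill$\Box$

\begin{remark}
  Taking $\delta$ small in the proof of (c), we get $u^+\ge U_1>0$ for
  $x\ge\theta$ and $t>0$, with $\theta>0$ as small as we like. The changes
  of sign can thus be confined to an arbitrarily thin layer at the
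  boundary.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ah96} D.~R. Adams and L.~I. Hedberg.
  \emph{Function Spaces and Potential Theory}. Springer, Berlin, 1996.

\bibitem{av08} W.~Al Sayed and L.~V\'eron. On uniqueness of large
  solutions of nonlinear parabolic equations in nonsmooth domains.
  arXiv:0807.3177.

\bibitem{bp84} P.~Baras and M.~Pierre. Probl\`emes paraboliques
  semi-lin\'eaires avec donn\'ees mesures. \emph{Applicable Anal.},
  18:111--149, 1984.

\bibitem{brezis84} H.~Brezis. Semilinear equations in $\R^N$ without
  condition at infinity. \emph{Appl. Math. Optim.}, 12:271--282, 1984.

\bibitem{bf83} H.~Brezis and A.~Friedman. Nonlinear parabolic equations
  involving measures as initial conditions. \emph{J. Math. Pures Appl.},
  62:73--97, 1983.

\bibitem{bpt86} H.~Brezis, L.~A. Peletier, and D.~Terman. A very singular
  solution of the heat equation with absorption. \emph{Arch. Rational
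  Mech. Anal.}, 95:185--209, 1986.

\bibitem{cow22} I.~Chevyrev, T.~Oh, and Y.~Wang. Norm inflation for the
  cubic nonlinear heat equation above the scaling critical regularity.
  arXiv:2205.14488.

\bibitem{christ05} M.~Christ. Nonuniqueness of weak solutions of the
  nonlinear Schr\"odinger equation. arXiv:math/0503366.

\bibitem{cp25} M.~P. Coiculescu and S.~Palasek. Non-uniqueness of smooth
  solutions of the Navier--Stokes equations from critical data.
  arXiv:2503.14699.

\bibitem{eldar03} A.~Eldar, D.~Rosin, B.-Z. Shilo, and N.~Barkai.
  Self-enhanced ligand degradation underlies robustness of morphogen
  gradients. \emph{Dev. Cell}, 5:635--646, 2003.

\bibitem{gv13} K.~T. Gkikas and L.~V\'eron. Classification of positive
  solutions of heat equation with supercritical absorption.
  arXiv:1308.1361.

\bibitem{gm12} P.~V. Gordon and C.~B. Muratov. Self-similarity and
  long-time behavior of solutions of the diffusion equation with
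  nonlinear absorption and a boundary source. arXiv:1201.2243.

\bibitem{gm15} P.~V. Gordon and C.~B. Muratov. Eventual self-similarity
  of solutions for the diffusion equation with nonlinear absorption and a
  point source. arXiv:1406.7213.

\bibitem{mp10} M.~Marcus and A.~C. Ponce. Reduced limits for nonlinear
  equations with measures. \emph{J. Funct. Anal.}, 258:2316--2372, 2010.

\bibitem{mv99} M.~Marcus and L.~V\'eron. Initial trace of positive
  solutions of some nonlinear parabolic equations. \emph{Comm. Partial
  Differential Equations}, 24:1445--1499, 1999.

\bibitem{triebel} H.~Triebel. \emph{Theory of Function Spaces II}.
  Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
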